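\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\dtv}{d_{TV}}

\title{Hearing and seeing the seed of affine preferential attachment trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree grown from a finite seed by affine preferential attachment is known to remember that seed in total variation. We ask whether this memory survives when the tree is replaced by its spectrum or by its scaling limit.

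We show that any two non-isomorphic seeds with at least three vertices, even cospectral ones, are told apart by a bounded number of the largest adjacency or Laplacian eigenvalues of the grown tree. This answers a question of Bubeck, Mossel and R\'acz. We also find the order of precision with which the adjacency eigenvalues have to be measured. We then prove the conjecture of Curien, Duquesne, Kortchemski and Manolescu that the limiting total variation distance between two seeds equals the distance between their limiting looptrees. The seeds have to be embedded in the plane at random for this to hold, and we give the corresponding statement for fixed embeddings.

The tool that separates seeds is the method of large decorations of Marchand and Manolescu, used here as a change of measure.
\end{abstract}

\tableofcontents

\section{Introduction}

Take a parameter $\alpha>0$ and a tree $S$ with vertices $1,\dots,k$, where $k\ge2$. The \emph{affine preferential attachment trees} with \emph{seed} $S$ form the sequence $(T_n^S)_{n\ge k}$ in which $T_k^S=S$ and vertex $n+1$ is joined to a vertex $v$ of $T_n^S$ with probability
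\[
 \frac{w_n(v)}{Z_n},\qquad\text{where}\quad w_n(v)=\deg_{T_n^S}(v)-1+\alpha\quad\text{and}\quad Z_n=(1+\alpha)n-2 .
\]
The choice $\alpha=1$ gives the Barab\'asi--Albert tree. When we compare laws of trees or graphs, we always mean the laws of their isomorphism classes.

\begin{center}
{\bf Throughout, $\alpha>0$ is arbitrary and $\beta=1/(1+\alpha)$.}
\end{center}

Bubeck, Mossel and R\'acz \cite{BMR} measured the influence of the seed by
\[
 d(S,S')=\lim_{n\to\infty}\dtv(T_n^S,T_n^{S'}).
\]
For $\alpha=1$ and seeds with at least three vertices, they showed that $d(S,S')>0$ when the degree sequences differ. This was extended to all non-isomorphic pairs in \cite{CDKM}, and then to all $\alpha$ by Marchand and Manolescu \cite{MM}; uniform attachment is treated in \cite{BEMR}. The tests of \cite{CDKM,MM} have access to the whole tree. Our subject is what remains of the seed when only a summary of the tree is observed.

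The first summary is the spectrum. It is asked in the list of open problems of \cite{BMR} whether two seeds with different spectra can always be distinguished by spectral techniques. The answer is yes, and the assumption on the spectra of the seeds is not needed. Write $\lambda_1(T)\ge\lambda_2(T)\ge\dots$ for the adjacency eigenvalues of a tree $T$ and $\mu_1(T)\ge\mu_2(T)\ge\dots$ for its Laplacian eigenvalues. Let $\iota(T)$ be its number of \emph{internal} vertices, that is, vertices of degree at least $2$.

\begin{theorem}\label{thm:hear}
Let $S$ and $S'$ be non-isomorphic trees with at least $3$ vertices, and let $r=\min\{\iota(S),\iota(S')\}$. Then
\begin{equation}\label{eq:hear}
 \liminf_{n\to\infty}\ \dtv\Big(\big(\lambda_i(T_n^S)\big)_{i\le r},\ \big(\lambda_i(T_n^{S'})\big)_{i\le r}\Big)>0 .
\end{equation}
The same holds with $\mu_i$ in place of $\lambda_i$.
\end{theorem}

The available results on the spectrum do not reach beyond the degree sequence of the seed. The empirical spectral distribution has a deterministic limit, governed by the local limit of the tree \cite{BES}, and the local limit ignores the seed \cite{BMR}. The eigenvalue $\lambda_i$ is equivalent to the square root of the $i$th largest degree, which is of order $n^\beta$ \cite{FFF,BES}. Together with \cite{BMR}, this covers seeds with different degree sequences when $\alpha=1$. However, seeds with the same degree sequence can be grown so that all their degrees agree forever. Nor can one rebuild the tree from its spectrum, since with high probability it has a cospectral mate \cite{Schwenk,BES}. The next result locates the scale at which the missing information sits.

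\begin{theorem}\label{thm:noise}
Let $\varepsilon_n>0$, and replace each $\lambda_i$ in \eqref{eq:hear} by $\lambda_i+\varepsilon_n\calN_i$, where the $\calN_i$ are standard Gaussian variables, independent of each other and of the tree.
\begin{itemize}
\item[(i)] If $\varepsilon_n=O(n^{-\beta/2})$, then \eqref{eq:hear} still holds.
\item[(ii)] If $\varepsilon_nn^{\beta/2}\to\infty$ and $S,S'$ have the same degree sequence, then the distance in \eqref{eq:hear} tends to $0$ for every fixed value of $r$.
\end{itemize}
\end{theorem}

The second summary is the scaling limit. A \emph{plane} tree carries a cyclic order of the edges at each vertex, and a \emph{corner} is the gap between an edge and its successor in this order. If the seed is plane, we make $T_n^S$ plane by inserting each new edge in a uniform corner of the selected vertex. The \emph{looptree} $\Loop(T)$ is the multigraph with one vertex per edge of $T$ and one edge per corner of $T$, joining the two sides of that corner. Thus a vertex of degree $d$ becomes a cycle of length $d$. Almost surely, in the Gromov--Hausdorff sense,
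\begin{equation}\label{eq:GH}
 n^{-\beta}\cdot\Loop(T_n^S)\longrightarrow\calL^S
\end{equation}
for a random compact metric space $\calL^S$; see \cite{CDKM,Sen} and Section~\ref{sec:circles}. For $\alpha=1$ this is the Brownian looptree with seed $S$, up to a constant factor. Curien, Duquesne, Kortchemski and Manolescu \cite{CDKM} conjectured that different seeds give different laws to $\calL^S$, and further that $d(S,S')=\dtv(\calL^S,\calL^{S'})$.

\begin{theorem}\label{thm:see}
Let $S$ and $S'$ be trees with at least $3$ vertices.
\begin{itemize}
\item[(i)] If their cyclic orders are chosen uniformly at random, then $d(S,S')=\dtv(\calL^S,\calL^{S'})$.
\item[(ii)] If their cyclic orders are fixed, then
\[
 \lim_{n\to\infty}\dtv\big(\Loop(T_n^S),\Loop(T_n^{S'})\big)=\dtv(\calL^S,\calL^{S'}),
\]
and this number vanishes if and only if $\Loop(S)$ and $\Loop(S')$ are isomorphic.
\item[(iii)] Up to null sets, the tail $\sigma$-field of the chain $(\Loop(T_n^S))_{n}$ is generated by $\calL^S$.
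\end{itemize}
\end{theorem}

\begin{remark}
The random embedding in (i) cannot be dropped. Join four paths at a common endpoint, with lengths $1,1,2,2$ or $1,2,1,2$ in cyclic order. The two plane seeds have the same underlying tree, so $d=0$, while their limiting looptrees have different laws by (ii).

Part (iii) identifies the limiting looptree with the Poisson boundary of the chain. For the boundaries of tree growth processes whose vertices carry addresses, see \cite{EGW}.
\end{remark}

Let us describe the strategy. The observables of \cite{CDKM,MM} are sums, over embeddings $\phi$ of a small tree, of products that behave like $\prod_u\deg(\phi(u))^{\ell(u)}$. The exponents $\ell(u)$ are called \emph{decorations}. The idea we take from \cite{MM} is to choose the decorations so large that the relevant expectation is governed by embeddings into the seed whose degrees are as high as possible.

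These observables are not functions of the largest eigenvalues, which at first order give the degrees of the hubs but not the edges between them. The edges appear at the next order. If $v$ has the $i$th largest degree, we prove that
\begin{equation}\label{eq:Theta}
 \lambda_i^2=\deg(v)+\Theta(v)+o(1),\qquad\text{where}\quad
 \Theta(v)=\sum_{u\sim v}\frac{\deg(u)-1}{\deg(v)-\deg(u)+1}.
\end{equation}
The correction $\Theta(v)$ is far smaller than the fluctuations of $\deg(v)$. But $\deg(v)$ is an integer, so $\Theta(v)$ can be read modulo $1$.

This single number mixes all the neighbours of $v$, and large decorations serve to unmix them. Weighting the law of the process by high powers of the $r$ largest degrees forces the hubs to be the internal vertices of the seed, with degrees in proportions $a_1>\dots>a_r$ of our choosing. Up to a common shift, the correction at the $i$th hub then concentrates around $\sum_{j\sim i}a_j/(a_i-a_j)$. For generic $a$, these numbers reveal the edges even modulo $1$.

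The same change of measure separates the laws of the looptrees. The equalities in Theorem~\ref{thm:see} need one more observation: the likelihood ratio between two seeds is itself built from sums over embeddings, and the limits of these sums can be computed from $\calL^S$.

\paragraph{Organisation of the paper}
Section~\ref{sec:model} introduces a decorated version of the growth process. Section~\ref{sec:large} contains the asymptotics for large decorations. Theorems~\ref{thm:hear} and~\ref{thm:noise} are proved in Section~\ref{sec:hear} and Theorem~\ref{thm:see} in Section~\ref{sec:see}; these two sections can be read independently. Section~\ref{sec:open} lists some questions.

\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$, $u\sim v$ for adjacency, and $x^{\uparrow\ell}=\Gamma(x+\ell)/\Gamma(x)$. The law of the process with seed $S$ is $\bbP^S$, and we usually write $T_n$ for $T_n^S$. The union of all the $T_n$ is $T_\infty$. In almost sure statements, the constants implied by $O(\cdot)$ may be random.

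\section{Decorated affine preferential attachment model}\label{sec:model}

In this section we define the process with extra weights on the seed, study the sum $\Theta$ in it, and compute its density with respect to the original process.

\subsection{Definition via continuous time}

A \emph{decoration} is a function $\ell\ge0$ on the vertices of $S$, extended by $0$ to later vertices. Its total is $|\ell|$. In the \emph{$\ell$-decorated process}, a vertex $v$ has weight $\deg(v)-1+\alpha+\ell(v)$ and is selected with probability proportional to that weight. Corners are still chosen uniformly.

We use the classical embedding in continuous time \cite{AN,RTV}, in which each vertex gives birth at a rate equal to its weight. Let $\sigma_v$ be the birth time of $v$, equal to $0$ on the seed, and let $W_t(v)$ be its weight at time $t$, equal to $0$ before birth. The total initial weight is $z_0=Z_k+|\ell|$. By the strong Markov property, any $T_N$ may serve as a new seed.

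We rely on the following standard property of Yule processes. If a process starts from $w>0$ and jumps by $\gamma$ at a rate equal to its value, then its product with $e^{-\gamma t}$ is a martingale. This martingale converges almost surely and in every $L^p$, $p<\infty$, to $\gamma$ times a Gamma variable of shape $w/\gamma$.

With $\gamma=1$, this allows us to define
\[
 Y_v=\lim_{t\to\infty}e^{-t}W_t(v)\qquad\text{and}\qquad Y_v^*=\sup_{t\ge0}e^{-t}W_t(v).
\]
The $Y_v$ are positive. They are distinct, since once $u$ and $v$ are both born, $Y_u$ and $Y_v$ are conditionally independent with densities. With $\gamma=1+\alpha$, we see that the total weight is equivalent to $Xe^{(1+\alpha)t}$ for some $X>0$. Hence $e^{\sigma_n}/n^\beta\to(\beta X)^{-\beta}$, and
\[
 \xi_v:=\lim_{n\to\infty}n^{-\beta}\deg_{T_n}(v)=(\beta X)^{-\beta}\,Y_v .
\]

For $s\in S$ and $j\ge1$, let $\calG_j(s)$ be the $j$th generation of descendants of $s$, and let $\calG_j=\bigcup_s\calG_j(s)$. A vertex of initial weight $w$ gives birth at mean rate $we^t$ at age $t$. By induction on $j$, for every $p>1$,
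\begin{equation}\label{eq:gen}
 \bbE\sum_{u\in\calG_j(s)}e^{-p\sigma_u}=\frac{W_0(s)}{\alpha}\Big(\frac{\alpha}{p-1}\Big)^j .
\end{equation}
For a vertex born after time $0$, the variable $e^{\sigma_u}Y_u^*$ depends only on its own birth process and has a finite $p$th moment by Doob's inequality. Therefore
\begin{equation}\label{eq:genY}
 \bbE\sum_{u\in\calG_j}(Y_u^*)^p\le C(\alpha,p)\,z_0\Big(\frac{\alpha}{p-1}\Big)^j .
\end{equation}
For $p>1+\alpha$ this is summable in $j$. So $Y_u^*\to0$ as $u\to\infty$, and
\begin{equation}\label{eq:small}
 \sup_{u>N}\ \sup_{n\ge u}\ n^{-\beta}\deg_{T_n}(u)\xrightarrow[N\to\infty]{}0\qquad\text{a.s.}
\end{equation}
We can thus list all the vertices of $T_\infty$ as $h_1,h_2,\dots$ with $\xi_{h_1}>\xi_{h_2}>\dots$. We call $h_i$ the \emph{$i$th hub}. For large $n$ it has the $i$th largest degree in $T_n$.

\subsection{The neighbourhood of a vertex}

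In the tree at time $t$, write $b_u=\deg(u)-1$ and let $q_j(v)$ be the number of vertices at distance $j$ from $v$. Define $\Theta(v)$ by \eqref{eq:Theta}. For fixed $v$ its denominators are non-zero for large $t$, by \eqref{eq:small} and because the $Y_u$ are distinct.

\begin{lemma}\label{lem:nbhd}
Almost surely, for every fixed $v$, as $t\to\infty$,
\begin{equation}\label{eq:q}
 q_2(v)=O(te^t),\qquad q_3(v)=o(e^{2t}),\qquad \max_uq_2(u)=o(e^{2t}),
\end{equation}
and $\Theta(v)-\alpha(t-1)$ converges to a finite limit $\theta_v$. For $v\in S$,
\begin{equation}\label{eq:theta}
 \theta_v=\frac{U_v}{Y_v}+\sum_{u\sim v\text{ in }T_\infty}\frac{Y_u^2}{Y_v(Y_v-Y_u)},
\end{equation}
where $U_v$ has mean $\sum_{u\sim v\text{ in }S}W_0(u)$ and variance at most $C(\alpha)z_0$.
\end{lemma}

\begin{proof}
By the Markov property we may assume that $v\in S$. Write $W_t=W_t(v)$, and let $Q_t$ be the total weight of the neighbours of $v$. At rate $Q_t$, the pair $(Q_t,W_t)$ jumps by $(1,0)$, and at rate $W_t$ it jumps by $(\alpha,1)$. It follows that
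\[
 U(t)=e^{-t}\,(Q_t-\alpha tW_t)
\]
is a martingale; integrability holds because the total weight has moments of all orders. In particular $\bbE Q_t=(Q_0+\alpha tW_0)e^t$, so
\[
 \sup_t\operatorname{Var}U(t)=\int_0^\infty e^{-2t}\big(\bbE Q_t+\alpha^2(1-t)^2\,\bbE W_t\big)\,dt\le C(\alpha)z_0 .
\]
Let $U_v$ be the limit of $U(t)$. Since $q_2(v)=\sum_{u\sim v}b_u=Q_t-\alpha\deg(v)+O(1)$ and $\deg(v)=W_t+O(1)$,
\[
 \frac{q_2(v)}{\deg(v)}=\alpha(t-1)+\frac{U_v}{Y_v}+o(1).
\]
This gives the first bound in \eqref{eq:q}. Next,
\[
 \Theta(v)=\frac{q_2(v)}{\deg(v)}+\sum_{u\sim v}\frac{b_u^2}{\deg(v)(\deg(v)-b_u)} .
\]
For large $t$, the terms of the last sum are at most $4(Y_u^*/Y_v)^2$ outside a fixed finite set of vertices $u$. These bounds are summable by \eqref{eq:genY} with $j=1$ and $p=2$. Dominated convergence yields \eqref{eq:theta}.

The total weight $Q'_t$ at distance $2$ from $v$ satisfies $\frac{d}{dt}\bbE Q'_t=\bbE Q'_t+\alpha\bbE Q_t$, so $\bbE Q'_t=O(t^2e^t)$. As $Q'_t$ increases, the Borel--Cantelli lemma along integer times gives $q_3(v)\le Q'_t=O(e^{3t/2})$.

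Finally, let $\varepsilon>0$ and take $N\ge k$ such that all vertices $u>N$ have degree at most $\varepsilon e^t$ at all times. Such a vertex has at most one neighbour in $[N]$, so $q_2(u)\le\varepsilon^2e^{2t}+O(e^t)$ uniformly in $u>N$. The vertices of $[N]$ are covered by the first bound.
\end{proof}

The differences $\theta_u-\theta_v=\lim_n(\Theta(u)-\Theta(v))$ are functions of the discrete sequence $(T_n)$ alone, as are the $\xi_v$ and the hubs.

\subsection{Decorations as a change of measure}

Set $c_n(p)=\Gamma(\beta Z_n)/\Gamma(\beta Z_n+\beta p)$. Since $\beta Z_n=n-2\beta$,
\begin{equation}\label{eq:c}
 \frac{c_{n+1}(p)}{c_n(p)}=\frac{Z_n}{Z_n+p}\qquad\text{and}\qquad n^{\beta p}c_n(p)\to1 .
\end{equation}
The martingale in the next proof is that of \cite[Sec.~4.3]{MM}, and goes back to M\'ori \cite{Mori}.

\begin{lemma}\label{lem:tilt}
Let $\bbE_\ell$ denote expectation for the $\ell$-decorated process. For every bounded measurable function $\psi$ of the sequence $(T_n)$,
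\[
 \bbE^S\Big[\psi\prod_{v\in S}\xi_v^{\ell(v)}\Big]=c_k(|\ell|)\prod_{v\in S}w_k(v)^{\uparrow\ell(v)}\cdot\bbE_\ell[\psi].
\]
\end{lemma}

\begin{proof}
Let $M_n^\ell=c_n(|\ell|)\prod_{v\in S}w_n(v)^{\uparrow\ell(v)}$. If vertex $n+1$ is attached to $v$, then
\[
 \frac{M^\ell_{n+1}}{M^\ell_n}=\frac{w_n(v)+\ell(v)}{Z_n+|\ell|}\Big/\frac{w_n(v)}{Z_n}.
\]
Hence $M_n^\ell/M_k^\ell$ is the density of the decorated process up to step $n$, and is a $\bbP^S$-martingale. By \eqref{eq:c}, $M_n^\ell\to\prod_v\xi_v^{\ell(v)}$ almost surely. Log-convexity of $\Gamma$ gives $(x^{\uparrow\ell})^2\le x^{\uparrow2\ell}$, so $(M_n^\ell)^2\le CM_n^{2\ell}$ for a deterministic $C$. The martingale is therefore bounded in $L^2$ and converges in $L^1$.
\end{proof}

\section{Observables with large decorations}\label{sec:large}

The purpose of this section is to show that large decorations on the hubs move them onto the internal vertices of the seed.

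Fix $r\ge1$ and reals $a_1>\dots>a_r>0$, with sum $|a|$. A \emph{labelling} of $S$ is a bijection $\phi$ from $[r]$ onto the internal vertices of $S$; there is none unless $\iota(S)=r$. It defines degrees $d_i=\deg_S\phi(i)$ and a tree $G_\phi$ on $[r]$, in which $i\sim j$ when $\phi(i)\sim\phi(j)$. In the terminology of \cite{MM}, $\phi$ is a perfect embedding of $(G_\phi,d)$. For a labelling $\phi$ and a graph $G$ on $[r]$, set
\[
 \omega_\phi(a)=\prod_{i=1}^r\frac{a_i^{d_i-1}}{\Gamma(d_i-1+\alpha)},\qquad\qquad
 \vartheta_i(G,a)=\sum_{j\sim i\text{ in }G}\frac{a_j}{a_i-a_j}.
\]
Let $\bbP_{\phi,L}$ be the law of the process with decoration $La_i$ at $\phi(i)$ and $0$ elsewhere.

\begin{proposition}\label{prop:large}
Let $S$ be a seed of size $k\ge3$ with $\iota(S)\ge r$. The following hold as $L\to\infty$.
\begin{itemize}
\item[(i)] Under $\bbP_{\phi,L}$, the probability that $h_i=\phi(i)$ for all $i\le r$ tends to $1$, and $\theta_{\phi(i)}\to\vartheta_i(G_\phi,a)$ in probability.
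\item[(ii)] For every bounded measurable function $\psi$ of the sequence $(T_n)$,
\[
 \bbE^S\Big[\psi\prod_{i=1}^r\xi_{h_i}^{La_i}\Big]=A(L)\Big(\sum_{\phi\text{ labelling of }S}\omega_\phi(a)\,\bbE_{\phi,L}[\psi]+o(1)\Big),
\]
where $A(L)=L^{k-2}\,c_k(L|a|)\prod_i\Gamma(La_i+\alpha)$ depends on $S$ only through $k$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) All estimates here are in probability. We have $z_0=O(L)$. For $v\in S$, the variable $Y_v$ is Gamma with shape $W_0(v)$. So $Y_{\phi(i)}/L\to a_i$, while $Y_v=O(1)$ for the other seed vertices. Summing \eqref{eq:genY} over $j$ with some $p>1+\alpha$ gives $\max_{u\notin S}Y_u=O(L^{1/p})$. This identifies the hubs.

Now use \eqref{eq:theta} with $v=\phi(i)$. We have $U_v=L\sum_{j\sim i}a_j+O(\sqrt L)$. By \eqref{eq:genY}, $\sum_{u\in\calG_1}Y_u^2=O(L)$, so the neighbours of $v$ outside the image of $\phi$ contribute $O(1/L)$ to the sum. Thus
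\[
 \theta_{\phi(i)}\to\sum_{j\sim i}\Big(\frac{a_j}{a_i}+\frac{a_j^2}{a_i(a_i-a_j)}\Big)=\vartheta_i(G_\phi,a).
\]

(ii) Split the expectation according to the value $\phi$ of $(h_1,\dots,h_r)$, which may be any injection of $[r]$ into the positive integers. The term of $\phi$ is at most $\|\psi\|_\infty\,m(\phi)$ in absolute value, where $m(\phi)=\bbE^S\prod_i\xi_{\phi(i)}^{La_i}$.

To compute $m(\phi)$, agree that $w_n(v)=\alpha$ for $v>n$, and that $d_i=1$ when $\phi(i)\notin S$. Put $\Pi_n=\prod_iw_n(\phi(i))^{\uparrow La_i}$ and $p_n=\sum_{i:\,\phi(i)\le n}La_i$. Then $\bbE^S\Pi_{n+1}=(1+p_n/Z_n)\,\bbE^S\Pi_n$. For $n\ge\max\{k,\max\phi\}$, Lemma~\ref{lem:tilt} with seed $T_n$ gives $m(\phi)=c_n(L|a|)\,\bbE^S\Pi_n$. Using \eqref{eq:c}, we obtain
\begin{equation}\label{eq:m}
 m(\phi)=\bigg[c_k(L|a|)\prod_{i=1}^r\frac{\Gamma(La_i+\alpha+d_i-1)}{\Gamma(\alpha+d_i-1)}\bigg]\cdot\prod_{n\ge k}\frac{Z_n+p_n}{Z_n+L|a|}.
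\end{equation}
The vector $(d_i)$ takes finitely many values, and for each of them the bracket is equivalent to
\[
 A(L)\,L^{\sum_i(d_i-1)-(k-2)}\prod_i\frac{a_i^{d_i-1}}{\Gamma(d_i-1+\alpha)} .
\]
Now $\sum_{v\in S}(\deg_S(v)-1)=k-2$. As $\iota(S)\ge r$, the exponent of $L$ is $0$ if $\phi$ is a labelling and at most $-1$ otherwise.

If $\phi$ is a labelling, the last product in \eqref{eq:m} equals $1$. By Lemma~\ref{lem:tilt} and (i), its term is $A(L)(\omega_\phi(a)\bbE_{\phi,L}[\psi]+o(1))$.

It remains to check that the sum over all $\phi$ of the last product in \eqref{eq:m} stays bounded. Fix $L_0$ with $\beta a_rL_0>r$. If $\max\phi=N>k$ and $L\ge L_0$, that product is at most
\[
 \prod_{n=k}^{N-1}\Big(1-\frac{La_r}{Z_n+L|a|}\Big)\le\prod_{n=k}^{N-1}\Big(1-\frac{L_0a_r}{Z_n+L_0|a|}\Big)=O(N^{-\beta a_rL_0}).
\]
There are at most $rN^{r-1}$ such injections, so the sum converges. The injections that are not labellings thus contribute $O(A(L)/L)$ in total. The same bound shows that the expectation in (ii) is finite for $L\ge L_0$.
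\end{proof}

Proposition~\ref{prop:large} compares seeds of equal size. The following remark, which adapts an argument of \cite{CDKM,MM}, reduces the general case to that one.

\begin{remark}\label{rem:sizes}
Let $S,S'$ be distinct seeds of sizes $3\le k\le k'$. Then the law of $T_{k'}^S$ minus the Dirac mass at $S'$ is a non-empty combination $\sum_jc_j\delta_{S_j}$ of distinct trees of size $k'$, with all $c_j\ne0$ and $\min_j\iota(S_j)=\min\{\iota(S),\iota(S')\}$.

This is clear if $k=k'$. If $k<k'$, then $\iota(T^S_{k'})\ge\iota(S)$, and both equality and strict inequality have positive probability. So $T_{k'}^S$ is not deterministic and no coefficient cancels. Here ``distinct'' may mean non-isomorphic or, for plane trees, having non-isomorphic looptrees.
\end{remark}

\section{The largest eigenvalues and their fractional parts}\label{sec:hear}

In this section we show that the $r$ largest eigenvalues asymptotically determine
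\[
 \Xi_r=\Big((\xi_{h_i})_{i\le r},\ (\theta_{h_i}-\theta_{h_1}\bmod1)_{i\le r}\Big)\ \in\ (0,\infty)^r\times(\bbR/\bbZ)^r,
\]
and that the law of $\Xi_r$ separates seeds.

\subsection{A second-order expansion}

\begin{proposition}\label{prop:eig}
Fix $i\ge1$, and write $v=h_i$ and $D=\deg_{T_n}(v)$. Almost surely under $\bbP^S$, as $n\to\infty$,
\[
 \lambda_i(T_n)^2=D+\Theta(v)+o(1)\qquad\text{and}\qquad\mu_i(T_n)=D+1+\frac{\Theta(v)+o(1)}{D}.
\]
\end{proposition}

The first step below is the star decomposition of \cite{FFF}. The others use the classical recursion that solves the eigenvalue equation on a tree from the leaves to the root. Expansions in the same spirit are known for sparse Erd\H{o}s--R\'enyi graphs \cite{ADK}, where, in contrast with our model, the vertices of highest degree are far from one another.

\begin{proof}
\textbf{Step 1: first order.} For $N\ge k$, split the edges of $T_n$ according to whether they have two, one or no endpoints in $[N]$. The edges with one endpoint in $[N]$ form disjoint stars, whose positive eigenvalues are, for large $n$, the numbers $(\deg_{T_n}(u)-\deg_{T_N}(u))^{1/2}$ with $u\le N$. A forest of maximal degree $\Delta$ has adjacency norm at most $2\sqrt\Delta$. By \eqref{eq:small}, the other two classes therefore have norm at most $\varepsilon n^{\beta/2}$ when $N$ and then $n$ are large. Weyl's inequality gives $n^{-\beta}\lambda_j^2\to\xi_{h_j}$ for every $j$. Comparing the Laplacian with the diagonal matrix of degrees gives likewise $n^{-\beta}\mu_j\to\xi_{h_j}$.

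Since the $\xi_{h_j}$ are distinct, it now suffices to find \emph{some} positive eigenvalue with each of the announced expansions.

Root $T_n$ at $v$, so that each $u\ne v$ has $b_u$ children, and let $I=[D-\sqrt D,D+\sqrt D]$. By \eqref{eq:small} and the distinctness of the $\xi_u$, there is $\delta>0$ such that, for large $n$,
\[
 |z-b_u|\ge\delta z\qquad\text{for all }u\ne v\text{ and }z\in I .
\]
By \eqref{eq:q}, $q_2(v)=O(D\log D)$, while $q_3(v)$ and $\max_uq_2(u)$ are $o(D^2)$. Hence $\Theta(v)=O(\log D)$ and
\begin{equation}\label{eq:zD}
 \sum_{u\sim v}\frac{z}{z-b_u}=D+\sum_{u\sim v}\frac{b_u}{z-b_u}=D+\Theta(v)+O\big(q_2(v)D^{-3/2}\big)=D+\Theta(v)+o(1).
\end{equation}
Here and below, estimates are uniform in $z\in I$. Put $K=2/\delta$. Sums over $c$ run over the children of $u$.

\smallskip
\textbf{Step 2: the adjacency matrix.} For $u\ne v$ define, starting from the leaves,
\[
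 f_u=\frac{z}{z-\sum_cf_c}.
\]
We claim that for large $n$ all the denominators are at least $\delta z/2$ in absolute value, so that $|f_u|\le K$. Assume this for the strict descendants of $u$. For a child $c$ of $u$, the number $f_c-1$ is $f_c/z$ times the sum of $f$ over the children of $c$, whence $|f_c-1|\le K^2b_c/z$. Thus
\begin{equation}\label{eq:children}
 \Big|\sum_cf_c-b_u\Big|\le\frac{K^2}{z}\sum_cb_c\le\frac{K^2}{z}\max_yq_2(y).
\end{equation}
The right-hand side does not depend on $u$ and is $o(D)$. It is eventually smaller than $\delta z/2$, which completes the induction.

By \eqref{eq:children}, $f_u$ differs from $z/(z-b_u)$ by $O(D^{-2}\sum_cb_c)$. Summed over $u\sim v$, these errors amount to $O(q_3(v)/D^2)=o(1)$. With \eqref{eq:zD} we find
\[
 z-\sum_{u\sim v}f_u=z-D-\Theta(v)+o(1).
\]
The left-hand side is continuous on $I$ and changes sign, so it vanishes at some $z=D+\Theta(v)+o(1)$. For this $z$, set $x_v=1$, and $x_u=x_yf_u/\sqrt z$ whenever $u$ is a child of $y$. Then $\sum_{u\sim v}x_u=\sqrt z\,x_v$, and for $u\neq v$ with parent $y$,
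\[
 x_y+\sum_cx_c=\frac{x_u}{\sqrt z}\Big(\frac z{f_u}+\sum_cf_c\Big)=\sqrt z\,x_u .
\]
So $\sqrt z$ is an adjacency eigenvalue.

\smallskip
\textbf{Step 3: the Laplacian.} Define instead $g_u=1/(z-b_u-\sum_cg_c)$. If $|g_c|\le K/z$ for all children $c$ of $u$, then $|\sum_cg_c|\le Kb_u/z=O(1)$, and so $|g_u|\le K/z$ for large $n$. By induction this holds for all $u\ne v$, and $g_u=1/(z-b_u)+O(b_u/D^3)$. By \eqref{eq:zD}, $z\sum_{u\sim v}g_u=D+\Theta(v)+o(1)$. Therefore
\[
 z\Big(z+1-D-\sum_{u\sim v}g_u\Big)=(z-D)(z+1)-\Theta(v)+o(1).
\]
This vanishes at some $z\in I$, necessarily of the form $z=D+(\Theta(v)+o(1))/D$. Set $x_v=1$, and $x_u=-g_ux_y$ whenever $u$ is a child of $y$. Then $\deg(u)x_u-\sum_{y\sim u}x_y=(z+1)x_u$ at every vertex $u$, so $z+1$ is a Laplacian eigenvalue.
\end{proof}

\subsection{The fractional parts separate seeds}

\begin{proposition}\label{prop:sep}
Let $S_1,\dots,S_m$ be pairwise non-isomorphic trees of size $k\ge3$, let $c_1,\dots,c_m$ be non-zero reals, and let $r=\min_j\iota(S_j)$. Then $\sum_jc_j\,\bbP^{S_j}(\Xi_r\in\cdot\,)$ is not the zero measure.
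\end{proposition}

\begin{proof}
Suppose that it is. Let $\chi$ be a continuous function on $(\bbR/\bbZ)^r$, and let $\psi$ be $\chi$ evaluated at the second component of $\Xi_r$. Then $\sum_jc_j\bbE^{S_j}[\psi\prod_i\xi_{h_i}^{La_i}]=0$ for large $L$. Divide by $A(L)$ and let $L\to\infty$. Proposition~\ref{prop:large} gives, for all $a_1>\dots>a_r>0$,
\begin{equation}\label{eq:zero}
 \sum_jc_j\sum_{\phi\text{ labelling of }S_j}\omega_\phi(a)\,\chi\big(\bar\vartheta(G_\phi,a)\big)=0,
\end{equation}
where $\bar\vartheta=(\vartheta_i-\vartheta_1\bmod1)_{i\le r}$.

For almost every $a$, the map $G\mapsto\bar\vartheta(G,a)$ is injective. Indeed, let $\{i,i'\}$ be an edge of $G$ but not of $G'$. The rational function
\[
 (\vartheta_i-\vartheta_{i'})(G,a)-(\vartheta_i-\vartheta_{i'})(G',a)
\]
is the sum of $(a_i+a_{i'})/(a_i-a_{i'})$ and of terms whose denominators are not multiples of $a_i-a_{i'}$. It is therefore not constant, and it takes integer values only on a Lebesgue-null set.

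For such $a$ and any $G$, we may choose $\chi$ equal to $1$ at $\bar\vartheta(G,a)$ and to $0$ at the points given by the other graphs. Then \eqref{eq:zero} reads $\sum_jc_j\sum_{\phi:\,G_\phi=G}\omega_\phi(a)=0$. This is a polynomial in $a$ that vanishes almost everywhere on an open set, so its coefficients vanish. That is, for every $G$ and every $d=(d_1,\dots,d_r)$,
\[
 \sum_jc_j\cdot\#\{\text{labellings $\phi$ of $S_j$ with $G_\phi=G$ and degrees $d$}\}=0 .
\]
Take $(G,d)$ from a labelling of some $S_j$ with $\iota(S_j)=r$. This pair determines $S_j$, which is obtained by attaching $d_i-\deg_G(i)$ leaves to each vertex $i$ of $G$. So exactly one term of the sum is non-zero, a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:hear} and~\ref{thm:noise}}

\begin{proof}[Proof of Theorem~\ref{thm:hear}]
By the Markov property, Remark~\ref{rem:sizes} and Proposition~\ref{prop:sep}, the variable $\Xi_r$ has different laws under $\bbP^S$ and $\bbP^{S'}$. Degrees are integers, so Proposition~\ref{prop:eig} and Lemma~\ref{lem:nbhd} give
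\begin{equation}\label{eq:stat}
 \Big((n^{-\beta}\lambda_i^2)_{i\le r},\ (\lambda_i^2-\lambda_1^2\bmod1)_{i\le r}\Big)\longrightarrow\Xi_r\qquad\text{a.s.}
\end{equation}
Total variation is lower semicontinuous under convergence in law, and does not increase when a function is applied. This proves \eqref{eq:hear}.

For the Laplacian, let $m_i$ be the integer nearest to $\mu_i$. For large $n$ it equals $\deg(h_i)+1$, so $(m_i-1)(\mu_i-m_i)=\Theta(h_i)+o(1)$. As $n^{-\beta}\mu_i\to\xi_{h_i}$, the variable $\Xi_r$ is again an almost sure limit of functions of $\mu_1,\dots,\mu_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
(i) Additional independent noise can only reduce the distance, so we may take $\varepsilon_n=Cn^{-\beta/2}$. Then $(\lambda_i+\varepsilon_n\calN_i)^2=\lambda_i^2+2C\xi_{h_i}^{1/2}\calN_i+o(1)$. The statistic \eqref{eq:stat} now converges to a variable $\Xi'_r$, obtained from $\Xi_r$ by adding $2C(\xi_{h_i}^{1/2}\calN_i-\xi_{h_1}^{1/2}\calN_1)_{i\le r}$ to the second component. Conditionally on the first component, this multiplies each Fourier coefficient of the second by a positive number that does not depend on the seed. So the law of $\Xi'_r$ determines that of $\Xi_r$, and we conclude as before.

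(ii) Number the vertices of $S$ and $S'$ so that their degrees agree, and use the same birth processes for both seeds. The birth times, degrees and hubs are then the same in the two trees. By Proposition~\ref{prop:eig} and Lemma~\ref{lem:nbhd}, $\lambda_i(T_n^S)^2-\lambda_i(T_n^{S'})^2$ has a finite limit. Hence the Euclidean distance $\Delta_n$ between the two vectors of eigenvalues is $O(n^{-\beta/2})$ almost surely. The total variation distance between the noisy vectors is at most $\bbE\min\{1,\Delta_n/\varepsilon_n\}$, which tends to $0$.
\end{proof}

\section{The information contained in the limiting looptree}\label{sec:see}

All trees in this section are plane. We first show that $\calL$ determines the tree $T_\infty$ and the proportions of its subtrees, and then that these determine the limiting likelihood ratios.

Let $E$ be the tree with a single edge, and write $\bbP=\bbP^E$. Up to isomorphism, the process with a seed $S$ of size $k$ is the process under $\bbP$ conditioned on $T_k\cong S$, an event of positive probability. It is thus enough to prove almost sure statements under $\bbP$.

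A \emph{flip} of a plane tree reverses the cyclic order at some set of vertices. The cycles of $\Loop(T)$ are those associated with the vertices of $T$, and two of them meet exactly when the vertices are adjacent. So two looptrees are isomorphic if and only if the plane trees are isomorphic up to a flip. Flips commute with the growth rule. Hence the law of the sequence $(\Loop(T_n^S))_n$ depends only on $\Loop(S)$, and this sequence is a Markov chain.

\subsection{Construction via circles}\label{sec:circles}

We need the description of $\calL$ as a gluing of circles, for which we refer to S\'enizergues \cite{Sen}. The estimates of Section~\ref{sec:model} give it quickly.

The corners that a vertex $v$ has at a given step are later subdivided according to a standard P\'olya urn. So the proportions of the corners of $v$ lying in each of them converge to positive limits. This places the edges of $T_\infty$ at $v$, in their cyclic order, at distinct points of a circle $C_v$ of length $\xi_v$. For each edge $e=uv$, glue $C_u$ and $C_v$ at their points marked by $e$, and call $p_e$ the resulting point. Let $\calL$ be the completion of the glued space.

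Put $\delta_N=\sum_{j\ge1}\sup\{Y_u^*:u\in\calG_j,\ u>N\}$. By \eqref{eq:genY} with $p>1+\alpha$, $\delta_k$ is finite, and $\delta_N\to0$ by dominated convergence. A line of descent meets each generation at most once. Hence the circles of a vertex $u>N$ and of its descendants form a set of diameter $O(\delta_N)$. The same bound holds for the corresponding cycles of $n^{-\beta}\Loop(T_n)$, uniformly in $n$. For fixed $N$, the union of the first $N$ rescaled cycles converges to that of the first $N$ circles. So $\calL$ is compact and \eqref{eq:GH} holds.

Let $\Lambda$ be the following countable family of variables: the lengths $\xi_{h_i}$, the indicators of $h_i\sim h_j$, and the distances between the gluing points on each $C_{h_i}$, all indexed by ranks of hubs. It describes $T_\infty$ up to isomorphism and flips.

\begin{lemma}\label{lem:read}
Almost surely, $\Lambda$ equals a Borel function of the isometry class of $\calL$.
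\end{lemma}

\begin{proof}
We claim that the only simple closed curves in $\calL$ are the circles $C_v$. Each edge $e$ splits $\calL$ into two closed sides that meet only at $p_e$. A simple closed curve stays connected when a point is removed, so it lies in one of the two sides. Orient $e$ towards that side.

An infinite oriented path would confine the curve to sets of arbitrarily small diameter. So there is a vertex $v$ towards which all incident edges point. The union of $C_v$ and of the far sides of these edges is dense in $\calL$. It is also closed, because these sides touch $C_v$ and their diameters tend to $0$. The curve meets the far side of such an edge $e$ at most in $p_e$, so it is contained in $C_v$, and hence equal to it.

The length of $C_v$ is twice its diameter, and two distinct circles meet exactly when their vertices are adjacent. Thus the isometry class of $\calL$ determines $\Lambda$ on a Borel set of growth sequences of full probability. On that set both are Borel functions of the sequence. By Lusin's theorem that disjoint analytic sets are separated by a Borel set \cite[Thm.~14.7]{Kechris}, $\Lambda$ is measurable with respect to $\calL$.
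\end{proof}

\subsection{Subtree sizes are determined by loop lengths}

\begin{lemma}\label{lem:mass}
The following hold almost surely.
\begin{itemize}
\item[(i)] Let $e$ be an edge of $T_\infty$, with sides $B$ and $B'$. Then $|B\cap[n]|/n$ has a limit in $(0,1)\setminus\{1/2\}$. This limit equals $\lim_js_j(B)/(s_j(B)+s_j(B'))$, where $s_j(B)$ is the sum of $\xi_u^{1+\alpha}$ over the vertices $u\in B$ at distance $j$ from $e$. In particular, it is determined by $\Lambda$.
\item[(ii)] Let $\varepsilon>0$. If $N$ and then $n$ are large enough, deleting the edges of $T_N$ from $T_n$ leaves components of size at most $\varepsilon n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the Markov property, assume that $e$ belongs to the seed $S$. For a vertex $u$, let $X_u$ be the limit of $e^{-(1+\alpha)t}$ times the total weight of $u$ and its descendants. The variables $\beta X_s$, for $s\in S$, are independent Gamma variables of shapes $\beta W_0(s)$. So $|B\cap[n]|/n$ tends to $\sum_{s\in B\cap S}X_s/X$, which has a Beta law.

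Given the birth times in $\calG_j$, the pairs $e^{(1+\alpha)\sigma_u}(X_u,Y_u^{1+\alpha})$, for $u\in\calG_j$, are independent. They have a common square-integrable law, which does not depend on $j$; write $(\alpha,\eta)$ for its mean. We have $\sum_{u\in\calG_j(s)}X_u\le X_s$, and by \eqref{eq:gen} with $p=1+\alpha$ both sides have mean $W_0(s)$. They are therefore equal, and
\[
 X_s-\frac\alpha\eta\sum_{u\in\calG_j(s)}Y_u^{1+\alpha}=\sum_{u\in\calG_j(s)}\Big(X_u-\frac\alpha\eta Y_u^{1+\alpha}\Big).
\]
The terms on the right are conditionally independent and centred. By \eqref{eq:gen} with $p=2+2\alpha$, the second moment of their sum is $O((\alpha/(1+2\alpha))^j)$. So the sum tends to $0$ almost surely.

For large $j$, the vertices of $B$ at distance $j$ from $e$ are those of the sets $\calG_{j-j_s}(s)$, where $s\in B\cap S$ and $j_s$ is the distance from $s$ to $e$. Since $\xi_u/Y_u$ does not depend on $u$, the formula follows.

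(ii) Let $X_1^N,\dots,X_N^N$ be the limits of $e^{-(1+\alpha)t}$ times the weights of the $N$ components. Their limiting proportions are the $X_s^N/X$. Given the past at time $\sigma_N$, the expectation of $\sum_s(X_s^N)^2$ is
\[
 e^{-2(1+\alpha)\sigma_N}\sum_{s\le N}w_N(s)\big(w_N(s)+1+\alpha\big)=O(N^{\beta-1}).
\]
So $\max_sX_s^N\to0$ in probability. This maximum is non-increasing in $N$, so the convergence is almost sure.
\end{proof}

\subsection{The likelihood ratio as an observable}

Let $T$ be a plane tree with $n$ vertices. For an edge $e$, let $x_e$ be the proportion of vertices on its smaller side. Let $o$ be a centroid of $T$, that is, a vertex whose removal leaves components of size at most $n/2$. Define
\begin{equation}\label{eq:H}
 H_S(T)=\sum_{\phi:S\hookrightarrow T}\ \prod_{e\in\phi(S)}x_e\prod_{e\in[o,\phi(S)]}\frac{x_e}{1-x_e}.
\end{equation}
The sum is over the embeddings that preserve cyclic orders, and $[o,\phi(S)]$ is the path from $o$ to the nearest vertex of $\phi(S)$.

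The next lemma rests on the fact that all histories of a given tree are equally likely. This fact is familiar from root-finding \cite{SZ,BDL,CX}.

\begin{lemma}\label{lem:LR}
For every plane tree $T$ with $n\ge k=|S|$ vertices,
\[
 \frac{\bbP^S(T_n\cong T)}{\bbP(T_n\cong T)}=\kappa_n(S)\,\frac{H_S(T)}{H_E(T)},
\]
where $\kappa_n(S)$ depends only on $n$ and on the degrees of $S$, and has a finite limit $\kappa(S)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
At step $j$, a given corner of a vertex of degree $d$ is chosen with probability $(d-1+\alpha)/(dZ_j)$. So every history from $S$ that ends in a tree isomorphic to $T$ has probability
\[
 \frac{\pi(T)}{\pi(S)\,Z_k\cdots Z_{n-1}},\qquad\text{where}\quad\pi(T)=\prod_{v\in T}\prod_{d=1}^{\deg(v)-1}\frac{d-1+\alpha}{d}.
\]
Up to the automorphisms of the plane tree $T$, which act freely, such a history is an embedding $\phi$ of $S$ together with an ordering of the other vertices that increases away from $\phi(S)$.

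By the hook-length formula for forests, the number of these orderings is $(n-k)!$ divided by the product, over the edges $e\notin\phi(S)$, of the size of the side of $e$ not containing $\phi(S)$. This size is $n(1-x_e)$ if $e\in[o,\phi(S)]$ and $nx_e$ otherwise. Summing over $\phi$,
\[
 \bbP^S(T_n\cong T)=\frac{\pi(T)}{|\mathrm{Aut}(T)|\prod_{e\in T}x_e}\cdot\frac{(n-k)!\,n^{k-n}}{\pi(S)\,Z_k\cdots Z_{n-1}}\cdot H_S(T).
\]
Dividing by the same formula for $E$ gives the result, with
\[
 \kappa_n(S)=\frac{Z_2\cdots Z_{k-1}}{\pi(S)}\cdot\frac{(n-k)!\,n^{k-2}}{(n-2)!}.\qedhere
\]
\end{proof}

Take $N_0$ as in Lemma~\ref{lem:mass}(ii) with $\varepsilon=1/4$. Orient each edge of $T_{N_0}$ towards the side of limiting proportion greater than $1/2$, and let $o$ be a vertex with no outgoing edge. Then $o$ is the centroid of $T_n$ for all large $n$. We define $H_S(T_\infty)$ by \eqref{eq:H}, using this vertex and the limits of the $x_e$.

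\begin{lemma}\label{lem:Hconv}
Almost surely, $H_S(T_n)\to H_S(T_\infty)<\infty$.
\end{lemma}

\begin{proof}
Each term of \eqref{eq:H} converges, so we only need a uniform bound on the tail of the sum. Root $T_n$ at $o$, and let $\rho(y)=\prod_{e\in[o,y]}x_e/(1-x_e)\le1$. For large $n$, the edges outside $T_{N_0}$ have $x_e\le1/4$. So a vertex $y$ at distance $j\ge1$ from $T_{N_0}$, joined to its parent by the edge $e$, has $\rho(y)\le2x_e3^{1-j}$. For given $j$ these $x_e$ sum to at most $1$. Hence $\sum_y\rho(y)\le N_0+3$.

Now take $N\ge N_0$ as in Lemma~\ref{lem:mass}(ii) for a given $\varepsilon$. To specify an embedding, choose the vertex of $S$ whose image $y$ is nearest to $o$, then choose $y$, and then choose the $k-1$ edges one at a time. Each of these edges leads from a vertex already chosen to one of its children. At each such step the sum of $x_e$ over the possible edges is at most $1$. It is at most $\varepsilon$ if the edge is required to lie outside $T_N$, because the subtrees below such edges are disjoint and lie in a single component.

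The embeddings not contained in $T_N$ therefore contribute at most $k^2(N_0+3)\varepsilon$ for all large $n$. By Fatou's lemma the same bound holds in $T_\infty$.
\end{proof}

\subsection{Limiting looptrees separate seeds}

\begin{proposition}\label{prop:seploop}
Let $S_1,\dots,S_m$ be plane trees of size $k\ge3$ with pairwise non-isomorphic looptrees, and let $c_1,\dots,c_m$ be non-zero reals. Then $\sum_jc_j\,\bbP^{S_j}(\calL\in\cdot\,)$ is not the zero measure.
\end{proposition}

\begin{proof}
Suppose that it is, and let $r=\min_j\iota(S_j)$. By Lemma~\ref{lem:read}, the same combination of the laws of $\Lambda$ vanishes. If $r=1$, only one of the $S_j$, the star, has a labelling, and Proposition~\ref{prop:large} with $\psi=1$ gives a contradiction. Assume that $r\ge2$.

Rescale each of the circles $C_{h_1},\dots,C_{h_r}$ to length one, and orient them by independent fair coins. Let $\Upsilon$ record which of them meet, the cyclic order of these meeting points on each circle, and the lengths of the arcs between them. The conditional law of $\Upsilon$ given the process is a function of $\Lambda$.

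Let $\phi$ be a labelling of $S_j$. By Proposition~\ref{prop:large}(i) and the urn description of corners, the law of $\Upsilon$ under $\bbP_{\phi,L}$ converges in total variation to the following law $K_\phi$, which does not depend on $a$. Flip $S_j$ at a uniform set of vertices, and let $G$ be the plane tree that the result induces on $[r]$. For each corner $\gamma$ of $G$, let $d(\gamma)\ge1$ be the number of corners of the flipped seed inside it. Then draw the arc lengths $(y_\gamma)$ around each vertex of $G$, independently, from the Dirichlet law with parameters $d(\gamma)$.

Proposition~\ref{prop:large}(ii) gives $\sum_jc_j\sum_\phi\omega_\phi(a)K_\phi=0$ for all $a$. Identifying the coefficients of this polynomial in $a$, we get $\sum_jc_j\sum_\phi K_\phi=0$, where now $\phi$ runs over the labellings with any prescribed degrees $d_1,\dots,d_r$.

Restrict this identity to a given plane tree $G$. It becomes a linear relation between the monomials $\prod_\gamma y_\gamma^{d(\gamma)-1}$ on a product of simplices. All of them have degree $d_i-\deg_G(i)$ in the variables at vertex $i$, so by homogeneity distinct ones are linearly independent there. Now $G$ and $(d(\gamma))_\gamma$ determine the flipped seed, by inserting $d(\gamma)-1$ leaves in each corner $\gamma$. A monomial arising from $S_j$ therefore arises from no other seed, and its coefficient is a positive multiple of $c_j$. Taking $j$ with $\iota(S_j)=r$ gives a contradiction.
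\end{proof}

\subsection{Proof of Theorem~\ref{thm:see}}

\begin{proof}
Let $\calS$ be a non-empty set of plane structures on a tree $S$ of size $k$, closed under flips. Let $\bbP^\calS$ and $H_\calS$ be the averages of the laws and of the observables \eqref{eq:H} over the members of $\calS$. By Lemma~\ref{lem:LR}, the law of the plane tree $T_n$ under $\bbP^\calS$ has density
\[
 R_n^\calS=\kappa_n(S)\,H_\calS(T_n)/H_E(T_n)
\]
with respect to its law under $\bbP$. This density is bounded uniformly in $n$, since each seed is obtained from $\bbP$ by conditioning. Lemma~\ref{lem:Hconv} and the positivity of $H_E(T_\infty)$ give
\[
 R_n^\calS\longrightarrow R^\calS:=\kappa(S)\,H_\calS(T_\infty)/H_E(T_\infty)\qquad\text{a.s. and in }L^1(\bbP).
\]

Up to the factor $1/|\calS|$, $H_\calS(T)$ is a sum over the graph embeddings of $S$ that pull the cyclic orders of $T$ back to a member of $\calS$. It is thus unchanged by flips of $T$. This has three consequences.
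\begin{itemize}
\item $R_n^\calS$ is a function of $\Loop(T_n)$, so it is also the density of the law of $\Loop(T_n)$.
\item If $\calS$ contains all the plane structures on $S$, then $R_n^\calS$ is a function of the abstract tree $T_n$, and is the density of the law of that tree.
\item $R^\calS$ is a function of $\Lambda$ by Lemma~\ref{lem:mass}(i), hence of $\calL$ by Lemma~\ref{lem:read}.
\end{itemize}
For a bounded continuous function $F$ on the Gromov--Hausdorff space,
\[
 \bbE^\calS[F(\calL)]=\lim_n\bbE\big[R_n^\calS\,F(n^{-\beta}\Loop(T_n))\big]=\bbE[R^\calS F(\calL)].
\]
So $R^\calS$ is the density of the law of $\calL$. For two such sets $\calS$ and $\calS'$, we deduce that
\[
 \tfrac12\,\bbE\big|R_n^\calS-R_n^{\calS'}\big|\ \longrightarrow\ \tfrac12\,\bbE\big|R^\calS-R^{\calS'}\big|=\dtv\big(\bbP^\calS(\calL\in\cdot\,),\bbP^{\calS'}(\calL\in\cdot\,)\big).
\]
Taking all the plane structures on $S$ and on $S'$ proves (i). Taking the flips of two fixed plane seeds proves the equality in (ii). The distance there is zero when $\Loop(S)\cong\Loop(S')$, and is positive otherwise by Remark~\ref{rem:sizes} and Proposition~\ref{prop:seploop}.

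For (iii), work under $\bbP$ and let $\mathcal T$ be the tail $\sigma$-field of $(\Loop(T_n))_n$. By \eqref{eq:GH}, $\calL$ is $\mathcal T$-measurable. Conversely, let $B$ be an event that prescribes $\Loop(T_2),\dots,\Loop(T_k)$, the last one being $\Loop(S)$, and let $\calS$ be the set of flips of $S$. By the Markov property, for $n\ge k$,
\[
 \bbP\big(B\mid\Loop(T_j),\ j\ge n\big)=\bbP(B)\,R_n^\calS .
\]
Backward martingale convergence gives $\bbP(B\mid\mathcal T)=\bbP(B)R^\calS$, which is a function of $\calL$. By the monotone class theorem, $\bbP(B\mid\mathcal T)$ is almost surely a function of $\calL$ for every event $B$ defined by the chain. For $B\in\mathcal T$ this is the claim. It passes to every seed by conditioning.
\end{proof}

\section{Open problems and future research}\label{sec:open}

\paragraph{How much of the seed can be heard}
The looptree loses none of the information about the seed, whereas for the spectrum we only show that some remains. Our proof relies on rare events, and we do not estimate the size of the distance in \eqref{eq:hear}. Does the total variation distance between the full spectra of $T_n^S$ and $T_n^{S'}$ converge to $d(S,S')$? Can $r$ be replaced by a constant in Theorem~\ref{thm:hear}?

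\paragraph{The bottom of the spectrum}
Theorem~\ref{thm:noise} shows that the largest adjacency eigenvalues must be known very precisely. The smallest non-zero Laplacian eigenvalues are related to subtree sizes rather than to degrees. Do their rescaled limits separate all seeds? A positive answer might also cover uniform attachment, where degrees grow only logarithmically and our argument does not apply.

\end{document}
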